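\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}[thm]{Assumption}
\newcommand{\R}{{\rm R}}
\newcommand{\W}{{\rm W}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\bf\Large
The Thin Film Approximation for the Flow down\\
an Inclined Plane beyond the Formation of Shocks
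\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the two-dimensional free surface Navier--Stokes flow down an inclined plane with
the solution of Benney's second order equation. Assuming that the flat film is linearly stable,
we show that the approximation is valid as long as the slope of the approximate solution stays
small, with an error proportional to the bound on this slope. The estimate is uniform in time and
in the period. It allows variations of the thickness of order one and ill-prepared velocities.
In particular, waves of a small fixed amplitude exist globally however long they are, and they
converge in the long wave limit to the entropy solution of the kinematic wave equation, also after
shocks have formed. The Burgers approximation is obtained for data of any size.
\end{abstract}

\section{Introduction}
We study a two-dimensional layer of viscous incompressible liquid which runs down a plane inclined
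at an angle $\alpha\in(0,\pi/2)$, with surface tension acting on its free surface. Let $\rho$, $\nu$
and $g$ be the density, the kinematic viscosity and the acceleration of gravity. We measure both
coordinates in units of a reference thickness $d$, the velocity in units of
$U_0=gd^2\sin\alpha/2\nu$, and the pressure in units of $\rho gd\sin\alpha$. The thickness $h$,
the velocity $\bm u=(u,v)^{\rm T}$ and the pressure $p$ then satisfy
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\R(\bm u_t+(\bm u\cdot\nabla)\bm u)+2\nabla p-\Delta\bm u=2(1,-\cot\alpha)^{\rm T},\quad
 \nabla\cdot\bm u=0 & \mbox{in } 0<y<h(x,t),\\[1mm]
(\bm D\bm u-p\bm I)\bm n=Sh_{xx}(1+h_x^2)^{-3/2}\bm n,\quad h_t+uh_x=v & \mbox{on } y=h(x,t),\\[1mm]
\bm u=\bm 0 & \mbox{on } y=0.
\end{array}\right.
\end{equation}
Here $\bm D\bm u$ is the symmetric part of $\nabla\bm u$, $\bm n=(-h_x,1)^{\rm T}$,
$\R=U_0d/\nu$ is the Reynolds number, and $S=\W/\sin\alpha$ with the Weber number $\W>0$.
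For each $k>0$ there is the Nusselt solution $h=k$, $u=2ky-y^2$, $v=0$, $p=(k-y)\cot\alpha$.
Benjamin \cite{Benjamin} and Yih \cite{Yih} found that it is unstable to long waves when
$\R k^3$ exceeds $\R_c=\frac54\cot\alpha$. Global solutions near a stable Nusselt solution were
constructed by Teramoto \cite{Teramoto}, Nishida, Teramoto, and Win \cite{Nishida}, and
Uecker \cite{Uecker}, for perturbations which are localized or have a fixed period.

The first two orders of Benney's long wave expansion \cite{Benney} give the equation
\begin{equation}\label{benney}
H_t+f(H)_x=(b(H)H_x)_x,\qquad f(H)=\tfrac23H^3,\quad b(H)=\tfrac8{15}H^3(\R_c-\R H^3)
\end{equation}
for the thickness. For a wave of amplitude $\varepsilon$ and length $1/\delta$ we put
$x'=\delta x$, $t'=\delta t$ and $h=1+\varepsilon\eta(x',t')$. There are two regimes.

\medskip\noindent
{\bf I. Burgers equation.}
If $\varepsilon=\delta\to0$, then formally $\eta(x',t')\approx\zeta(x'-2t',\delta t')$, where
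\begin{equation}\label{burgers}
\zeta_\tau+4\zeta\zeta_x=\tfrac8{15}(\R_c-\R)\zeta_{xx}.
\end{equation}

\noindent
{\bf II. Kinematic wave equation.}
If $\varepsilon$ is fixed and $\delta\to0$, the formal limit is
\begin{equation}\label{kin}
\bar h_{t'}+f(\bar h)_{x'}=0,
\end{equation}
whose solutions develop shocks at times $t'$ of order $1/\varepsilon$.

\medskip
Ueno and Iguchi \cite{UI} justified \eqref{burgers}, and three variants of it, globally in time.
They assumed that $\varepsilon=\delta$, that $\R$, $\alpha$ and the rescaled data are small,
and that the initial velocity is well prepared. Their proof rests on the uniform estimates of
Ueno, Shiraishi, and Iguchi \cite{USI}. These are global if $\varepsilon\lesssim\delta$, but
otherwise hold only for $t'\le T/\varepsilon$, before shocks appear. Among related results,
Bresch and Noble \cite{BN} justified a shallow water model, and Stevenson and Tice \cite{ST}
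constructed traveling bores from a shallow water limit. For films driven by surface tension
alone, the lubrication limit was justified by G\"unther and Prokert \cite{GP} for the Stokes
equations, and recently by Yu \cite{Yu} for the Navier--Stokes equations with variations of the
thickness of order one. No shocks occur in that problem.

In this paper we justify \eqref{benney} in a form which covers both regimes and those between
them. Apart from the linear stability of the flat film and bounds on the data, we require only
that $|H_x|\lesssim\mu^2$ for a small number $\mu$, and we prove that $|h-H|\lesssim\mu^2$
uniformly in time. A viscous shock of strength $\varepsilon$ has a slope of order
$\varepsilon^2$, so that weak shocks may form and merge in any number.

Errors cannot simply be accumulated in time, because the shock layers persist for a time which is
unbounded as $\delta\to0$. We attach to $H$ a local length $1/m(x,t)$ and show that $m^3$ is
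dominated by a bounded supersolution of the linearized equation. We then show that the
Navier--Stokes flow is smooth on the same local length as long as the primitives of $h$ and $H$
are close. The remainder in Benney's expansion is therefore $O(m^3)$, and the maximum principle
closes the argument. We use Oleinik's one-sided bound \cite{Oleinik} and the Hopf--Cole
substitution. The function $m$ is of the type introduced for Schr\"odinger operators by Otelbaev
and by Shen \cite{Shen}, and the induction on scales is in the spirit of Avellaneda and
Lin \cite{AL}.

Section 2 contains the statements. In Section 3 we study the solution of \eqref{benney}.
In Section 4 we derive local estimates for \eqref{ns} which are uniform in the length scale.
The error is estimated in Section 5.

\bigskip\noindent
{\bf Notation}.
We put $\Omega=\mathbb R\times(0,1)$, $\mathbb T=\mathbb R/\mathbb Z$, $\jx=(1+\xi^2)^{1/2}$,
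$c_k=f'(k)=2k^2$ and $f(h|k)=f(h)-f(k)-f'(k)(h-k)$. The norm of $L^2(0,1)$ is $\|\cdot\|$.
For $g=g(z,t)$ we put $[g]_t^2=\int_{(t-1)_+}^t\|g(\cdot,s)\|^2\dd s$. We write $L^2H^s$ for
$L^2$ in time with values in $H^s(\Omega)$ or $H^s(\mathbb R)$. The cylinder with top
$(x_0,t_0)$, thickness $k$ and scale $\ell$ is
\[
Q(x_0,t_0,k,\ell)=\{(x,t)\mid (t_0-\ell^2)_+\le t\le t_0,\ |x-x_0-c_k(t-t_0)|\le\ell\},
\]
and $aQ$ is obtained by replacing $\ell$ with $a\ell$. The constants $C$, $c$ and those implied by
$\lesssim$ never depend on $\mu$, $\delta$, $\varepsilon$, $\ell$ or the length of the time interval.

\section{Main results}
We put $y=hz$ and write
\[
u=U+w_1,\quad U=h^2(2z-z^2),\quad v=w_2,\quad p=(h-y)\cot\alpha+P,
\]
where $w=(w_1,w_2)^{\rm T}$ and $P$ are functions of $(x,z,t)$. With
$\partial_0=\partial_t-zh^{-1}h_t\partial_z$, $\partial_1=\partial_x-zh^{-1}h_x\partial_z$ and
$\partial_2=h^{-1}\partial_z$, the problem \eqref{ns} for $X=(h,w,P)$ becomes $w|_{z=0}=0$ and
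$\cF(X)=0$, where
\begin{equation}\label{F}
\begin{aligned}
\cF_1&=\R\big(\partial_0+(U+w_1)\partial_1+w_2\partial_2\big)w+2(\partial_1P,\partial_2P)^{\rm T}
 -(\partial_1^2+\partial_2^2)w\\
&\quad+2\big\{\R h\big(zh_t+z(U+w_1)h_x+(1-z)w_2\big)+h_x\cot\alpha-zhh_{xx}\big\}(1,0)^{\rm T},\\
\cF_2&=(hw_1)_x+(w_2-zh_xw_1+z^2h^2h_x)_z,\\
\cF_3&=\big\{(1-h_x^2)(\partial_2w_1+\partial_1w_2)+4h_x\partial_2w_2\big\}\big|_{z=1},\\
\cF_4&=\big\{P-\partial_2w_2+\tfrac12h_x(\partial_2w_1+\partial_1w_2)
 +Sh_{xx}(1+h_x^2)^{-3/2}\big\}\big|_{z=1},\\
\cF_5&=\big\{h_t+(h^2+w_1)h_x-w_2\big\}\big|_{z=1}.
\end{aligned}
\end{equation}
Conservation of mass is expressed by the identity
\begin{equation}\label{mass}
\cF_5+\int_0^1\cF_2\dd z=h_t+(f(h)+q)_x,\qquad q=h\int_0^1w_1\dd z.
\end{equation}
Let $\cL_k$ be the linearization of $\cF$ at the Nusselt solution $X_k=(k,0,0)$. We call the
thickness $k$ \emph{stable} if $\R k^3<\R_c$ and $\cL_k$ annihilates no nontrivial mode
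proportional to $\e^{\ii\xi x+\lambda t}$ with $\xi\in\mathbb R\setminus\{0\}$ and $\re\lambda\ge0$.
This is the usual Orr--Sommerfeld condition.

\begin{prop}\label{stable}
The set of stable thicknesses is open. There is an absolute constant $C_0$ such that $k$ is stable if
\[
\R k^3<\R_c,\qquad \R k^3\le26,\qquad \max\{\cot\alpha,\,Sk^{-2}\}\ge C_0\R k^3 .
\]
\end{prop}

\noindent{\bf Remark 2.1.}
Thus $k=1$ is stable for all $\W>0$ when $\R$ and $\alpha$ are small, which is the setting of
\cite{UI}. If $\alpha\ge3^\circ$ and $\W\ge26C_0$, it is stable in the whole range $0<\R<\R_c$.
Some condition besides $\R<\R_c$ is to be expected, since computations show an earlier shear
instability at very small angles \cite{deBruin}.

\medskip
We prescribe $(h,w)=(h_0,w_0)$ at $t=0$, and denote by $H$ the solution of \eqref{benney} with
$H|_{t=0}=h_0$.

\begin{assu}\label{assu}
Let $I$ be a compact interval of stable thicknesses, $n\ge0$ an integer, $N=n+7$, $M\ge1$,
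$0<\mu\le1$ and $T>0$.
\begin{enumerate}
\item[(1)] Initial data: $h_0(\mathbb R)\subset I$, and for all $x\in\mathbb R$
\[
|\partial_x^jh_0|\le M\mu^{1+j}\quad(1\le j\le N+2),\qquad
\|\partial_x^jw_0(x,\cdot)\|_{H^1(0,1)}\le M\mu^{1+j}\quad(0\le j\le N+1).
\]
\item[(2)] Compatibility: the data satisfy $\cF_2=0$ and $w_0|_{z=0}=0$.
\item[(3)] Slope of the approximate solution: $|H_x|\le M\mu^2$ on $\mathbb R\times[0,T]$.
\end{enumerate}
\end{assu}

The size of the initial layer is measured by
$A=\sum_{j\le N}\mu^{-j}\sup_x\|\partial_x^jw_{0,1}(x,\cdot)\|\lesssim\mu$.

\begin{thm}\label{main}
There are positive constants $\mu_0$, $C$ and $c$, depending only on $\R$, $\alpha$, $\W$, $I$, $n$
and $M$, with the following property. If Assumption \ref{assu} holds with $\mu\le\mu_0$, then
\eqref{ns} has a solution on $[0,T]$, unique in the class of Lemma \ref{local}. For
$0\le t\le T$, $0\le j\le n$ and all $x,x_1,x_2\in\mathbb R$ it satisfies
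\begin{gather}
\Big|\int_{x_1}^{x_2}(h-H)\dd x\Big|\le C\mu,\label{e0}\\
|\partial_x^j(h-H)|\le C\mu^{2+j},\qquad
\|\partial_x^jw\|+[\partial_x^jP]_t\le C\mu^j(\mu^2+A\e^{-ct}).\label{e1}
\end{gather}
If the data have period $1/\delta$ with $\delta\le\mu$, the right-hand sides in \eqref{e1} may be
multiplied by $\e^{-c\delta^2t}$, and
\begin{equation}\label{e2}
\delta\int_0^{1/\delta}|h-H|^2\dd x\le\frac{C\mu^4}{1+\mu^2t}\,\e^{-c\delta^2t}.
\end{equation}
\end{thm}

For waves of small amplitude, condition (3) holds for every $T$.

\begin{cor}\label{cor1}
Let $k=1$ be stable and let $M$ be arbitrary. Suppose that $h_0=1+\varepsilon\eta_0(\delta x)$ and
$w_0=\varepsilon\tilde w_0(\delta x,z)$ satisfy condition {\rm(2)}, where $\eta_0$ and $\tilde w_0$
have period $1$ and are bounded by $M$ in $C^{N+2}$. There is $\varepsilon_0>0$ such that for all
$0<\delta\le\varepsilon\le\varepsilon_0$ the solution is global and Theorem \ref{main} applies with
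$\mu=\varepsilon$. Writing $h=1+\varepsilon\eta(x',t')$ and $H=1+\varepsilon\eta^B(x',t')$, we have
\[
\|(\eta-\eta^B)(t')\|_{L^\infty(\mathbb T)}\le C\varepsilon\e^{-c\delta t'},\qquad
\|(\eta-\eta^B)(t')\|_{L^2(\mathbb T)}^2\le
\frac{C\varepsilon^2\delta}{\delta+\varepsilon^2t'}\,\e^{-c\delta t'}.
\]
If $\varepsilon=\delta$, $\int_0^1\eta_0\dd x=0$, and $\zeta$ solves \eqref{burgers} with
$\zeta|_{\tau=0}=\eta_0$, then
\begin{equation}\label{e3}
\|\eta(t')-\zeta(\cdot-2t',\delta t')\|_{C^n(\mathbb T)}\le C\delta\e^{-c\delta t'}.
\end{equation}
\end{cor}

\begin{cor}\label{cor2}
For each compact interval $I$ of stable thicknesses there is $\varepsilon_1>0$ with the following
property. Let $\bar h_0\in C^\infty(\mathbb T;I)$, let $\bar h$ be the entropy solution of
\eqref{kin} with this initial value, and suppose that no jump of $\bar h$ exceeds $\varepsilon_1$
for $t'\le T'<\infty$. Take $h_0=\bar h_0(\delta x)$ and $w_0=(0,-z^2h_0^2h_{0x})^{\rm T}$.
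Then for small $\delta$ the solution of \eqref{ns} exists on $[0,T'/\delta]$, and
\[
h(\cdot/\delta,t'/\delta)\to\bar h(\cdot,t')\quad\mbox{in }L^2(\mathbb T)\quad
\mbox{as }\delta\to0,\qquad 0\le t'\le T'.
\]
If $\osc\bar h_0\le\varepsilon_1$, every $T'$ is allowed.
\end{cor}

\noindent{\bf Remark 2.2.}
Estimate \eqref{e3} is the Burgers estimate of \cite[Theorem 2.2]{UI} for the surface, now without
smallness of $\R$, $\alpha$ or the rescaled data, and without preparation of the velocity. The
preparation assumed there corresponds to $A\lesssim\delta^2$, which removes the initial layer from
\eqref{e1}.

\medskip\noindent{\bf Remark 2.3.}
The order $\mu^2$ of $h-H$ is optimal under Assumption \ref{assu}; see Remark 5.1.

\medskip\noindent{\bf Remark 2.4.}
We keep $\W$ fixed. The regimes of \cite{UI} in which $\W\to\infty$, and the higher order
corrections of \eqref{burgers}, are not treated here. We also use a few more $x$ derivatives of the
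data, and we estimate the pressure in the mean over unit time intervals.

\section{Approximate solutions}
We first recall where $b$ comes from. To first order in $h_x$, the equations give
$h_t=-2h^2h_x$ and $w_2=-z^2h^2h_x$. The braces in $\cF_1$ then reduce to
$(\cot\alpha-\R h^3(2z-z^2))h_x$, so that $w_1=\Theta(z;h)h_x$, where
\begin{equation}\label{Theta}
\Theta_{zz}=2h^2\big(\cot\alpha-\R h^3(2z-z^2)\big),\qquad\Theta|_{z=0}=\Theta_z|_{z=1}=0.
\end{equation}
Integration by parts gives
\begin{equation}\label{flux}
h\int_0^1\Theta\dd z=-\frac h2\int_0^1(2z-z^2)\Theta_{zz}\dd z=-b(h).
\end{equation}

On $I$ both $b$ and $f''$ are positive. Hence $H$ exists for all time and takes values in $I$
\cite{LSU}. We define a potential $\Phi$ and an operator $L$ by
\[
\Phi_x=H,\quad\Phi_t=-f(H)+b(H)H_x,\qquad L=\partial_t+f'(H)\partial_x-b(H)\partial_x^2 .
\]

\begin{lem}\label{slope}
Let $|h_{0x}|\le\gamma$. Then $H_x\lesssim(\gamma^{-1}+t)^{-1}$ and
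$|H_x|\lesssim\gamma+(\osc h_0)^2$ for all $t\ge0$, and $|H_x|\lesssim\gamma$ for $t\le c/\gamma$.
\end{lem}
\begin{proof}
Put $Y=b(H)H_x$. The operator $L_1=L-b'(H)H_x\partial_x$ annihilates $H$ and $f(H)-Y$. Thus
$L_1Y=-f''(H)Y^2/b(H)$, and comparison with ordinary differential equations gives the first and the
last claim. The second follows from the maximum principle for $f(H|k)-Y$ with $k=h_0(0)$.
\end{proof}

In the rest of this section Assumption \ref{assu} holds, $\mu$ is small and $t\le T$. By Lemma
\ref{slope} we can fix $K\ge1$ such that
\[
\sigma(t)=\frac K{\mu^{-2}+t}\quad\mbox{and}\quad\varrho=\sigma-H_x\qquad\mbox{satisfy}\qquad
\frac\sigma2\le\varrho\le C\mu^2 .
\]
For $\ell\ge0$ we put
\begin{equation}\label{s}
s(\ell;x,t)=\int(\ell-|a|)_+\varrho(x+a,t)\dd a
=\sigma\ell^2-\Phi(x+\ell,t)-\Phi(x-\ell,t)+2\Phi(x,t),
\end{equation}
and we define $m(x,t)$ by $s(1/m;x,t)=1$. Since $\sigma\ell^2/2\le s\le C\mu^2\ell^2$, we have
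$\sqrt{\sigma/2}\le m\le C\mu$.

\begin{lem}\label{flat}
There is $\theta_0>0$ with the following property. Let $k=H(x_0,t_0)$, $m=m(x_0,t_0)$ and
$Q=Q(x_0,t_0,k,\ell)$ with $\ell\le\theta_0/m$. Then
\[
\sup_Q|\partial_x^j(H-k)|\lesssim m^{1+j}\quad(j\le N),\qquad
\osc_Q\big(\Phi-kx+f(k)t\big)\lesssim\ell m .
\]
If $Q$ meets $t=0$, then $m\ge\mu/2$.
\end{lem}
\begin{proof}
Put $\rho=1/(2m)$. Then $\sigma(t_0)\rho^2\le1/2$, so that $\rho^2\le(\mu^{-2}+t_0)/2$ and
$\sigma(t)\le\rho^{-2}$ for $t\ge t_0-\rho^2$. If $t_0\le\rho^2$, then $t_0\le\mu^{-2}$ and
$m\ge\mu/2$. The function $V(y,\tau)=\rho(H-k)(x_0+c_k\rho^2\tau+\rho y,t_0+\rho^2\tau)$
satisfies, for $-1\le\tau\le0$ and as long as it is defined,
\[
V_\tau+F_y=(b(H)V_y)_y,\qquad 0\le F=\rho^2f(H|k)\lesssim V^2,\qquad V_y\le1 .
\]
Moreover $V(0,0)=0$, and $s(2\rho)=1$ gives $\int_{-1}^1(1-V_y(y,0))\dd y\le3$.

Let $\vartheta_0=(1-y^2)_+^2$, and let $\vartheta_1$ be a smooth probability density supported in
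$|y|\le2/3$. Put $B_0=\int\vartheta_0(1-V_y)\dd y$, $B_1=\int\vartheta_1V\dd y$ and
$B=1+B_0+|B_1|$. On $|y|\le2/3$ both $\sup|V|$ and $\int|V_y|\dd y$ are $O(B)$, while
$\vartheta_0''\ge0$ for $|y|\ge2/3$. Hence
\[
B_0'=\int\vartheta_0''(F-bV_y)\dd y\ge-CB^2,\qquad
|B_1'|=\Big|\int\vartheta_1'(F-bV_y)\dd y\Big|\le CB^2 .
\]
Thus $B'\ge-CB^2$ and $B(0)\le C$. It follows that $V$ is bounded for $|y|\le2/3$ and
$-c\le\tau\le0$. The interior estimates for uniformly parabolic quasilinear equations
\cite[Chapter V]{LSU} bound its $y$ derivatives on a smaller cylinder. They hold up to $t=0$ by
condition (1), because $\rho\le1/\mu$ when the cylinder reaches $t=0$. This proves the first
estimate. The second follows, since $\partial_x$ and $\partial_t+c_k\partial_x$ map
$\Phi-kx+f(k)t$ to $H-k=O(m)$ and $b(H)H_x-f(H|k)=O(m^2)$.
\end{proof}

The next lemma is the reason why the error does not grow in time.

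\begin{lem}\label{super}
There is a function $Z$ on $\mathbb R\times[0,T]$ with $0\le Z\lesssim\mu$ and $LZ\ge m^3$.
\end{lem}
\begin{proof}
Put $H_\pm=H(x\pm\ell,t)$ and $B_\pm=\int_H^{H_\pm}(b(a)-b(H))\dd a=O((H_\pm-H)^2)$.
By \eqref{s} and the equation for $\Phi$,
\[
Ls=\sigma'\ell^2+f(H_+|H)+f(H_-|H)-\partial_\ell(B_+-B_-).
\]
Define
\[
Z_0=\int_0^\infty\frac s{1+s}\,\frac{{\rm d}\ell}{(\ell+\mu^{-1})^2}\in[0,\mu],\qquad
\varpi=\frac1{(1+s)^2(\ell+\mu^{-1})^2}.
\]
As $s/(1+s)$ is concave, $LZ_0\ge\int_0^\infty\varpi Ls\dd\ell$. We have $s=s_\ell=0$ at $\ell=0$
and $0<s_{\ell\ell}\lesssim\mu^2$. Therefore $s/\ell\le s_\ell\lesssim\mu\sqrt s$ and
$|\varpi_\ell|\lesssim\mu\varpi$. We integrate the terms $B_\pm$ by parts in $\ell$; there are no
boundary terms. For small $\mu$ they are absorbed by $f(H_\pm|H)\ge c(H_\pm-H)^2$. Using
$|\sigma'|\le\sigma^2$ and $H_--H_+=s_\ell-2\sigma\ell$, we obtain
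\[
LZ_0\ge\int_0^\infty\varpi\Big(c\frac{s^2}{\ell^2}-C\sigma^2\ell^2\Big)\dd\ell
\ge c\int_{1/m}^\infty\frac{{\rm d}\ell}{\ell^4}
-C\int_0^\infty\frac{\sigma^2\dd\ell}{(1+\sigma\ell^2/2)^2}
\ge cm^3-C\sigma^{3/2}.
\]
Here we used that $s\ge1$ and $\ell\gtrsim1/\mu$ for $\ell\ge1/m$. Since
$\int_0^\infty\sigma^{3/2}\dd t\lesssim\mu$, a multiple of $Z_0+C\int_0^t\sigma^{3/2}$ has the
required properties.
\end{proof}

\begin{lem}\label{mean}
If $h_0$ is periodic, the mean of $m(\cdot,t)^2$ over a period is at most $4\sigma(t)$.
\end{lem}
\begin{proof}
Let $Y_\pm$ be the positive monotone solutions of $Y''=\varrho Y$ which decay at $\pm\infty$. The
functions $\beta_\pm=\mp Y_\pm'/Y_\pm$ are periodic and $\pm\beta_\pm'=\beta_\pm^2-\varrho$, so that
$\beta_\pm^2$ has mean $\sigma$. Fix $x$, put $\ell=1/m$, and split the integral in \eqref{s} into the
parts $s_\pm$ over $\pm a>0$. With $\lambda=Y_\pm(x\pm\ell)/Y_\pm(x)\in(0,1)$, Taylor's formula gives
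$\ell\beta_\pm\ge1-\lambda+\lambda s_\pm\ge s_\pm$. As $s_++s_-=1$, we get $m\le\beta_++\beta_-$.
\end{proof}

\section{Uniform estimates}
In this section $k\in I$, and $\eta$ denotes an unscaled perturbation of the thickness $k$.

We begin with the problem $\cL_k(\eta,w,P)=G=(G_1,\dots,G_5)$, $w|_{z=0}=0$, in which
$(\partial_x,\partial_t)$ is replaced by $(\ii\xi,\lambda)$. Put
$\|g\|_j=\sum_{i\le j}\jx^{j-i}\|\partial_z^ig\|$, and let $\|\cdot\|_{-1}$ be the norm dual to
$\|\cdot\|_1$ on functions vanishing at $z=1$. For $Y=(\eta,w,P)$ put
\begin{align*}
|Y|&=\|w\|_2+|\lambda|\|w\|+\|P\|_1+\jx^{3/2}(|\xi|+|\lambda|)|\eta|,\\
|G|&=\|G_1\|+\|G_2\|_1+|\lambda|\|G_2\|_{-1}+(\jx^{1/2}+|\lambda|^{1/4})|G_3|
+\jx^{1/2}|G_4|+\jx^{3/2}|G_5|.
\end{align*}
Linearizing \eqref{mass}, we have
\begin{equation}\label{lmass}
G_*:=G_5+\int_0^1G_2\dd z=\eta_t+c_k\eta_x+k\int_0^1w_{1x}\dd z .
\end{equation}

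\begin{lem}\label{res}
For $\xi\in\mathbb R$ and $\re\lambda>0$ this problem is uniquely solvable. We have
$|Y|\lesssim|G|+|G_*|/|\xi|$ if $\xi\ne0$, and $|Y|\lesssim|G|$ if $\re\lambda\ge1$.
\end{lem}
\begin{proof}
We allow $\re\lambda\ge0$, $(\xi,\lambda)\ne(0,0)$, and write $\nabla=(\ii\xi,k^{-1}\partial_z)$.
We use the resolvent estimate for the Stokes equations in a layer (Abels \cite{Abels}, with
exponent $2$, after Fourier transformation and after absorbing $G_4$ into the pressure). It states
that the problem
\begin{equation}\label{stokes}
\begin{gathered}
\R(\lambda+1)w-\Delta w+2\nabla P=G_1,\quad k\nabla\cdot w=G_2,\quad w|_{z=0}=0,\\
(k^{-1}w_{1z}+\ii\xi w_2)|_{z=1}=G_3,\quad(P-k^{-1}w_{2z})|_{z=1}=G_4
\end{gathered}
\end{equation}
is uniquely solvable, with $\|w\|_2+|\lambda|\|w\|+\|P\|_1\lesssim|G|$. For fixed $(\xi,\lambda)$ our
problem is a compact perturbation of \eqref{stokes} supplemented by $\eta=G_5$. It is therefore
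Fredholm of index zero, and only the estimates have to be proved.

\emph{Large $|\xi|+|\lambda|$.}
Consider first \eqref{stokes} with $G_4+S\xi^2\eta$ in place of $G_4$, coupled with
$(\lambda+\ii k^2\xi)\eta-w_2(1)=G_5$. Let $w^0$ solve \eqref{stokes}, let $w^1$ solve it with the
single nonzero datum $G_4=1$, and put $\beta=-w_2^1(1)$. Then $w=w^0+S\xi^2\eta w^1$ and
\[
(\lambda+\ii k^2\xi+S\xi^2\beta)\eta=G_5+w_2^0(1)=O(\jx^{-3/2}|G|),\qquad|\beta|\lesssim\jx^{-1}.
\]
The factor of $\eta$ has modulus at least $|\lambda|/2$ if $|\lambda|\ge C_1\jx$. Otherwise $|\xi|$
is large. The energy identity and Korn's inequality give $\re\beta\gtrsim\|w^1\|_1^2$. We test the
equation for $w^1$ with a solenoidal field which vanishes at $z=0$, has second component $1$ at
$z=1$, and has norm $\|\cdot\|_1\lesssim|\xi|^{1/2}$. This gives $1\lesssim|\xi|^{1/2}\|w^1\|_1$,
and so $\re\beta\gtrsim1/|\xi|$. In both cases the factor has modulus $\gtrsim|\xi|+|\lambda|$,
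whence $|Y|\lesssim|G|$.

The omitted terms of $\cL_k$ change $|G|$ by at most $C(\|w\|_1+(|\lambda|+\jx|\xi|)|\eta|)$.
If we bound $|\lambda\eta|$ by the kinematic equation, this is
$\lesssim|G_5|+(|\xi|+|\lambda|)^{-1/2}|Y|$, and the last term is absorbed.

\emph{Small $|\xi|+|\lambda|$.}
At $(0,0)$ the first four equations determine $w_2$, $P$ and $w_1$ successively. Hence near $(0,0)$
they determine $(w,P)$ boundedly from $G$, $\ii\xi\eta$ and $\lambda'\eta$, where
$\lambda'=\lambda+\ii c_k\xi$. By \eqref{Theta} and \eqref{flux},
\[
k\int_0^1w_1\dd z=(-b(k)+o(1))\ii\xi\eta+O(|\lambda'\eta|+|G|).
\]
Then \eqref{lmass} reads
$\{\lambda'+b(k)\xi^2+o(|\lambda'|+\xi^2)\}\eta=G_*+O(|\xi||G|)$. Since $\re\lambda'\ge0$ and
$b(k)>0$, we obtain $(|\lambda'|+\xi^2)|\eta|\lesssim|G_*|+|\xi||G|$, which gives the claim.

\emph{The remaining compact set.}
The problem is injective for $\xi\ne0$ by stability. For $\xi=0\ne\lambda$ the homogeneous equations
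give successively $w_2=0$, $\eta=0$, $P=0$ and $w_1=0$. The inverse is continuous in
$(\xi,\lambda,k)$, and hence bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
The first two cases above used only $b(k)>0$, and invertibility on a compact set persists under
small changes of $k$. This proves openness.

A change of units replaces $(k,\R,S)$ by $(1,\R k^3,Sk^{-2})$, so let $k=1$. Suppose that there is a
mode with $\re\lambda\ge0$ and, without loss of generality, $\xi>0$. Write
$(w_1+2z\eta,w_2)=(\Psi',-\ii\xi\Psi)$, $U=2z-z^2$ and $\Gamma=\cot\alpha+S\xi^2$. On functions in
$H^2(0,1)$ which vanish at $z=0$ together with their derivative, put
\begin{gather*}
\mathfrak a(\Psi,\Upsilon)=\int_0^1(\Psi''+\xi^2\Psi)(\bar\Upsilon''+\xi^2\bar\Upsilon)
+4\xi^2\Psi'\bar\Upsilon',\qquad
\mathfrak m(\Psi,\Upsilon)=\int_0^1\Psi'\bar\Upsilon'+\xi^2\Psi\bar\Upsilon,\\
\mathfrak t(\Psi,\Upsilon)=\int_0^1U(\Psi'\bar\Upsilon'+\xi^2\Psi\bar\Upsilon)-U'\Psi\bar\Upsilon'.
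\end{gather*}
By Korn's inequality $\mathfrak a(\Psi,\Psi)\simeq\|\Psi\|_2^2$. The mode satisfies
\[
(\R\lambda\mathfrak m+\ii\xi\R\mathfrak t+\mathfrak a)(\Psi,\Upsilon)
=2\eta\bar\Upsilon'(1)-2\ii\xi\Gamma\eta\bar\Upsilon(1),\qquad
(\lambda+\ii\xi)\eta=-\ii\xi\Psi(1).
\]
With $F=\Psi''+\xi^2\Psi$ we have $|\Psi(z)|^2\le z^3\|F\|^2/3$, so that
$\|U'\Psi\|^2\le\|F\|^2/45$ and $\xi|\im\mathfrak t(\Psi,\Psi)|\le\mathfrak a(\Psi,\Psi)/(4\sqrt{45})$.
We take $\Upsilon=\Psi$ and real parts. Since $4\sqrt{45}>26$, we get
$\|\Psi\|_2^2\lesssim|\eta||\Psi'(1)|$, that is, $\|\Psi\|_2\lesssim\jx^{-1/2}|\eta|$.
We may therefore take $\eta=1$. Then $\lambda=-\ii\xi\gamma$, where $\gamma=1+\Psi(1)$ is bounded
and $\im\gamma\ge0$.

Define the real functions $\Psi_0,\Psi_1$ and the operator $T_\gamma$ by
$\mathfrak a(\Psi_0,\Upsilon)=2\bar\Upsilon'(1)$, $\mathfrak a(\Psi_1,\Upsilon)=\bar\Upsilon(1)$ and
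$\mathfrak a(T_\gamma\Psi,\Upsilon)=(\gamma\mathfrak m-\mathfrak t)(\Psi,\Upsilon)$. Then
$\Psi=\Psi_0+\ii\xi(\R T_\gamma\Psi-2\Gamma\Psi_1)$, and $\im\gamma\ge0$ means
\[
2\Gamma\Psi_1(1)\le\R\re(T_\gamma\Psi)(1).
\]
Here $\Psi_1(1)\simeq\jx^{-3}$ and $|(T_\gamma\Psi)(1)|\lesssim\jx^{-4}$, so that $\Gamma\le C\R$.
For $\xi\le1$ the equation for $\Psi$ gives first $\im\Psi=O(\xi)$ and then
$\re\Psi=\Psi_0+O(\xi^2)$. The forms are polynomials in $\xi^2$. At $\xi=0$ we have $\Psi_0=z^2$,
$\Psi_1=z^2/2-z^3/6$ and $(T_2\Psi_0)(1)=(2\mathfrak m-\mathfrak t)(\Psi_0,\Psi_1)=8/15$.
Consequently
\[
\cot\alpha+S\xi^2\le\R\min\{C,\tfrac45+C\xi^2\}
\]
in all cases, with an absolute constant $C$. This contradicts the hypotheses if $C_0>C$.
\end{proof}

On a time interval $J$ we use the spaces $\cX(J)$, in which $w|_{z=0}=0$, and $\cY(J)$, with the norms
\begin{align*}
\|Y\|_{\cX}&=\sup_J(\|\eta\|_{H^2}+\|w\|_{H^1})+\|(\eta_x,\eta_t)\|_{L^2H^{3/2}}
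+\|w\|_{L^2H^2}+\|w_t\|_{L^2L^2}+\|P\|_{L^2H^1},\\
\|G\|_{\cY}&=\|G_1\|_{L^2L^2}+\|G_2\|_{L^2H^1}+\|G_{2t}\|_{L^2H^{-1}}
+\|1_JG_3\|_{H^{1/4}(\mathbb R;L^2)}\\
&\quad+\|(G_3,G_4)\|_{L^2H^{1/2}}+\|G_5\|_{L^2H^{3/2}}.
\end{align*}
Here $H^{-1}$ is the dual of $\{g\in H^1(\Omega)\mid g|_{z=1}=0\}$. The operator
$\cL_k:\cX\to\cY$ is bounded uniformly in $J$. Indeed, $w$ can be extended beyond $J$ from its $H^1$
values at the end points, the parabolic trace theorem applies to the extension, and $1_J$ is a
uniformly bounded multiplier on $H^{1/4}$.

\begin{prop}\label{lin}
{\rm(i)} For $J=[0,1]$, $\cL_k$ is an isomorphism from $\{Y\in\cX\mid(\eta,w)|_{t=0}=0\}$ onto
$\{G\in\cY\mid G_2|_{t=0}=0\}$, uniformly in $k\in I$.

{\rm(ii)} Let $J=[0,t_*]$ be arbitrary, $Y\in\cX$, $G=\cL_kY$ and $G_*=g_x$. Then
\[
\|Y\|_{\cX}\lesssim\|\eta(0)\|_{H^2}+\|w(0)\|_{H^1}+\|G\|_{\cY}+\|g\|_{L^2L^2}.
\]
\end{prop}
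\begin{proof}
For vanishing initial values, reflect $G$ and $g$ evenly at the end point of $J$ and extend them by
zero. Lemma \ref{res} for $\re\lambda\ge1$ and the Paley--Wiener theorem give existence, uniqueness
and causality, and hence (i). The other estimate of Lemma \ref{res}, as $\re\lambda\to0$, bounds all
time integrals in (ii). These control the suprema of $\|w\|_{H^1}$ and $\|\eta_x\|_{H^1}$.
By \eqref{lmass}, $\frac12\frac{\rm d}{{\rm d}t}\int\eta^2\dd x=\int\eta_x(k\int_0^1w_1\dd z-g)\dd x$,
which controls that of $\|\eta\|_{L^2}$.

In general we first subtract a lifting of the initial values. We take any lifting of $w(0)$ supported
in $t\le1$, and we lift $\eta(0)$ by the Fourier multiplier $\exp(-t(\ii c_k\xi+\xi^2/\jx))$. The
lifting is bounded in $\cX([0,\infty))$. For it, \eqref{lmass} is the $x$ derivative of
$\langle D_x\rangle^{-1}\eta_x+k\int_0^1w_1\dd z\in L^2L^2$.
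\end{proof}

For $\ell\ge1$ and any of these norms we put
$\|Y\|_{\cX,\ell}=\ell^{1/2}\sum_{j\le N}\|(\ell\partial_x)^jY\|_{\cX}$, and so on.
Proposition \ref{lin} holds for these norms as well. Let $\cR_k(Y)=\cF(X_k+Y)-\cL_kY$.

\begin{lem}\label{nonlin}
If $\|Y\|_{\cX,\ell}$ and $\|Y'\|_{\cX,\ell}$ are small, then
\[
\|\cR_k(Y)-\cR_k(Y')\|_{\cY,\ell}\lesssim
\ell^{-1}(\|Y\|_{\cX,\ell}+\|Y'\|_{\cX,\ell})\|Y-Y'\|_{\cX,\ell}.
\]
\end{lem}
\begin{proof}
For functions of $x$ and $s\ge0$ we have
\[
\|gg'\|_{H^s,\ell}\lesssim\ell^{-1}\big(\|g\|_{H^s,\ell}\|g'\|_{L^2,\ell}
+\|g\|_{L^2,\ell}\|g'\|_{H^s,\ell}\big),
\]
and the same holds if $g$ and $g'$ take values in $H^1(0,1)$ and $L^2(0,1)$. We expand the
coefficients in \eqref{F} in powers of $\eta$ and $\eta_x$. It suffices to place one factor of each
product in $L^2$ in time and the others in $L^\infty$.

In $\cF_1$, $\cF_2$ and $\nabla\cF_2$, each term is a product of factors $\eta,\eta_x,\eta_{xx},w$,
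which are bounded in time with values in $H^1(0,1)$, and one of
$\eta_x,\eta_{xx},\eta_t,w,\nabla w,\nabla^2w,w_t,\nabla P$. The only exception contains $\eta_tw_z$,
and there we take $\eta_t$ in $L^2$ and $w_z$ in $L^\infty$. The nonlinear part of $\cF_2$ is
\[
(\eta w_1)_x+\big(z^2(h^2-k^2)\eta_x-z\eta_xw_1\big)_z .
\]
Both brackets have time derivatives in $L^2L^2$ and the second vanishes at $z=0$. This gives the
bound in $H^{-1}$.

In $\cF_3$ and $\cF_4$, a function of $(\eta,\eta_x)\in L^\infty H^1$ multiplies $\nabla w|_{z=1}$
or, in $\cF_4$ only, $\eta_{xx}$. This function is of class $C^{1/2}$ in time because
$\eta_t\in L^2H^1$, and so it is a multiplier on $H^{1/4}$. Finally, the nonlinear part
$(h^2-k^2+w_1)\eta_x$ of $\cF_5$ is covered by the product estimate with $s=3/2$.
\end{proof}

Fix $\vartheta\in C_0^\infty(-1,1)$ with $\vartheta=1$ on $[-\frac12,\frac12]$. For an interval $J$ of
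length one put
\[
\cE(J)=\sup_{x_0}\inf_{k\in I}\|\vartheta(\cdot-x_0)(X-X_k)\|_{\cX(J),1}.
\]
Define $e(t)$ in the same way, with $\|\eta(t)\|_{H^2}+\|w(t)\|_{H^1}$ in place of the norm of $\cX(J)$.

\begin{lem}\label{local}
There are $e_0,C>0$ such that data satisfying condition {\rm(2)} and $e(0)\le e_0$ give rise to a
solution on $[0,1]$ with $\cE\le Ce(0)$. It is the only solution with $\cE\le Ce_0$.
\end{lem}
\begin{proof}
By local liftings and a partition of unity, extend the data to $X^\flat$ with $\cE\lesssim e(0)$. We
look for $X=X^\flat+Y$, where $Y$ has vanishing initial values. Let $\chi_i=\chi(x/\Lambda-i)$, with
$\chi\in C_0^\infty(-1,1)$ and $\sum_i\chi_i^2=1$. We use the norms $\sup_i\|\chi_iY\|_{\cX,1}$ and
$\sup_i\|\chi_iG\|_{\cY,1}$, with the initial conditions of Proposition \ref{lin} (i).

By Lemma \ref{nonlin}, on the support of $\chi_i$ the derivative $\cF'(X^\flat)$ differs from some
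$\cL_{k_i}$, $k_i\in I$, by at most $C_\Lambda e(0)$. Also $[\cL_{k_i},\chi_i]=O(1/\Lambda)$. Hence
$\sum_i\chi_i\cL_{k_i}^{-1}\chi_i$ is a left and a right inverse of $\cF'(X^\flat)$ up to errors of
norm $C/\Lambda+C_\Lambda e(0)$. We fix $\Lambda$ large and then $e_0$ small, so that $\cF'(X^\flat)$
is boundedly invertible. Since $\cF(X^\flat)=O(e(0))$, Lemma \ref{nonlin} and the contraction
principle complete the proof.
\end{proof}

In particular periodic data give periodic solutions. Let now $X$ be a solution whose data satisfy
Assumption \ref{assu}. By \eqref{mass} it has a potential $\phi$ with
\[
\phi_x=h,\qquad\phi_t=-f(h)-q,\qquad\phi|_{t=0}=\Phi|_{t=0}.
\]
For a cylinder $Q=Q(x_0,t_0,k,\ell)$ with time interval $J$ we put
$\chi_Q=\vartheta((x-x_0-c_k(t-t_0))/\ell)$ and
\[
\cN(Q)=\|\chi_Q(X-X_k)\|_{\cX(J),\ell},\qquad
\kappa(Q)=\osc_Q\big(\phi-kx+f(k)t\big)+
\begin{cases}\mu\ell&\mbox{if $Q$ meets $t=0$},\\0&\mbox{otherwise}.\end{cases}
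\]
Since $|J|\le\ell^2$, we have $\|\eta\|_{L^2H^2}\le\ell\sup_J\|\eta\|_{H^2}$. Therefore cut-off
functions of scale $\ell$ act boundedly in the norms of scale $\ell$. By a partition of unity,
\begin{equation}\label{cover}
\cN(4Q)\lesssim\sup\cN(Q'),
\end{equation}
where $Q'$ runs over the cylinders with thickness $k$, top in $4Q$ and scale $\ell/2$. The same holds
with the scale $\ell$ in place of $\ell/2$.

\begin{lem}\label{cacc}
Let $\ell\ge1$, let $\cN(4Q)$ be small, and let $\kappa(2Q)\le1$. Then for every $\theta\in(0,1)$
\[
\cN(Q)\le C\big(\theta+\ell^{-1}+\cN(4Q)\big)\cN(4Q)+C_\theta\kappa(2Q).
\]
\end{lem}
\begin{proof}
Write $\cN=\cN(4Q)$, $\kappa=\kappa(2Q)$, $\eta=h-k$ and $D=\partial_t+c_k\partial_x$. Let
$\varphi$ be $\phi-kx+f(k)t$ minus its value at the top of $Q$. The cut-off
$\chi=\chi_{2Q}\,\vartheta((t-t_0)/4\ell^2)$ equals $1$ on $Q$ and satisfies $D\chi=O(\ell^{-2})$.
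We localize the potential rather than the thickness, and apply Proposition \ref{lin} (ii) to
\[
Y=\big((\chi\varphi)_x,\chi w,\chi P\big).
\]
The expression \eqref{lmass} for $Y$ is $g_x$, where
\[
g=D(\chi\varphi)+k\chi\int_0^1w_1\dd z=(D\chi)\varphi-\chi\Big(f(h|k)+\eta\int_0^1w_1\dd z\Big).
\]
Put $\nu_j=\ell^{-3/2}\|(\ell\partial_x)^j\varphi\|_{L^2(2Q)}$ and $\nu=\sum_{j\le N+1}\nu_j$.
The product estimate gives $\|g\|_{L^2L^2,\ell}\lesssim\nu+\cN^2$.

Next, $\cL_kY$ is the sum of $-\chi\cR_k(X-X_k)$, which is $O(\cN^2/\ell)$ by Lemma \ref{nonlin},
and commutators. Those containing $w$ or $P$ are of lower order and carry a derivative of $\chi$, so
they are $O(\cN/\ell)$. The operator $\cL_k$ contains the thickness only through its derivatives.
Hence the other commutators come from
\[
d_1=2\chi_x\eta+\chi_{xx}\varphi,\qquad
d_2=\chi_t\eta+\chi_{xt}\varphi-\chi_x\big(c_k\eta+f(h|k)+q\big),
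\]
which are $(\chi\varphi)_{xx}-\chi\eta_x$ and $(\chi\varphi)_{xt}-\chi\eta_t$. They are bounded by
\[
\|(d_1,d_2)\|_{L^2H^{3/2},\ell}+\|d_{1t}\|_{L^2L^2,\ell}\lesssim\nu+\cN/\ell .
\]
Indeed, the terms linear in $\eta$ and $\varphi$ contribute $O(\nu)$ in $L^2L^2$. Any further
derivative either falls on $\chi$ or produces $\eta_x$ or $\eta_t$, and then the derivative of $\chi$
supplies the factor $1/\ell$.

The initial values of $Y$ vanish unless $2Q$ meets $t=0$, and in that case they are $O(\kappa)$ by
condition (1). Thus $\cN(Q)\lesssim\|Y\|_{\cX,\ell}\lesssim\nu+\cN/\ell+\cN^2+\kappa$. Finally
$\nu_0\lesssim\kappa$ and $\nu_{N+2}\lesssim\cN$, so that interpolation in $x$ gives
$\nu\le\theta\cN+C_\theta\kappa$.
\end{proof}

\begin{prop}\label{reg}
There are $\ell_0,\kappa_0>0$ with the following property. Suppose that $\cE([i,i+1])\le E$ on
intervals covering $[0,t_0]$, that $\ell\ge\ell_0$, and that $\kappa(8Q)+E\le\kappa_0$. Then
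$\cN(Q)\lesssim\kappa(8Q)+E$.
\end{prop}
\begin{proof}
Put $\kappa=\kappa(8Q)+E$. Let $a_i$ be the supremum of $\cN(Q')$ over the cylinders with thickness
$k$ and scale $2^{-i}\ell$ such that $8Q'\subset8Q$. A cylinder $Q''$ of half that scale with top in
$4Q'$ satisfies $8Q''\subset8Q'$. Choose $\theta$ small and $\ell_0$ large. Then \eqref{cover} and
Lemma \ref{cacc} give
\[
a_i\le\tfrac12a_{i+1}+C\kappa,
\]
provided that $2^{-i}\ell\ge\ell_0$ and that $a_{i+1}$ is below a fixed constant. For the index with
$\ell_0\le2^{-i}\ell<2\ell_0$ we have $a_i\le C(\ell_0)\kappa$. Indeed, such a cylinder is covered by
boundedly many unit cells, and $|h-k|\le\kappa$ at one of its points by the mean value theorem.
If $\kappa_0$ is small, downward induction on $i$ gives $a_0\lesssim\kappa$.
\end{proof}

\section{Error estimate}
We put $\omega=w_1-\Theta(z;h)h_x$ and $r=h\int_0^1\omega\dd z$. By \eqref{flux},
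\begin{equation}\label{phi}
\phi_t+f(h)-b(h)h_x=-r .
\end{equation}
Thus $r$ is the remainder in Benney's expansion of the flux.

\begin{lem}\label{rem}
Let $\cN=\cN(Q)$ be small and let $\ell$ be large. At each point of $\frac14Q$ we have
$|\partial_x^j(h-k)|\lesssim\cN\ell^{-1-j}$ for $j\le N-1$, and for $j\le n+2$
\[
\|\partial_x^jw_2\|+[\partial_x^jP]_t\lesssim\cN\ell^{-2-j},\qquad
\|\partial_x^j\omega\|+|\partial_x^jr|\lesssim\ell^{-j}(\cN\ell^{-3}+A_Q\e^{-ct}).
\]
Here $A_Q=\cN\ell^{-2}+\sum_{i\le N}\ell^i\sup_x\|\partial_x^iw_{0,1}\|$ if $Q$ meets $t=0$, and
$A_Q=0$ otherwise.
\end{lem}
\begin{proof}
Fix $(x,t_2)\in\frac14Q$ and put $t_1=(t_2-\ell/4c_k)_+$, so that $\chi_Q=1$ on
$\{x\}\times[t_1,t_2]$. We write $g=O_a$ if the $L^2$ norm of $\partial_x^jg(x,\cdot,\cdot)$ over
$z\in(0,1)$ and any unit subinterval of $[t_1,t_2]$ is $\lesssim\cN\ell^{-a-j}$. This is required for
all $j$ for which at most $N-1$ derivatives in $x$ of the unknowns are involved. By the Sobolev
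inequality in $x$, the functions $h-k$, $w$, $w_z$, $w_{zz}$ and $w_t$ are $O_1$, the first three
even uniformly in time. By \eqref{mass} and $\cF_2=0$,
\[
h_t=-2h^2h_x-h\int_0^1w_{1x}\dd z-h_x\int_0^1w_1\dd z,\qquad
w_2=-z^2h^2h_x+zh_xw_1-\Big(h\int_0^zw_1\Big)_x .
\]
Hence $h_t$ and $w_2$ are $O_2$ uniformly in time, and $w_{2z},w_{2zz},w_{2t}=O_2$. The second
component of $\cF_1=0$ and $\cF_4=0$ now give $P,P_z=O_2$, and $\cF_3=0$ gives $w_{1z}|_{z=1}=O_3$.
We substitute these relations into the first component of $\cF_1=0$ and use \eqref{Theta}. The result is
\begin{equation}\label{omega}
\R\omega_t-h^{-2}\omega_{zz}=\mathcal K\omega_x+O_3,\qquad\omega|_{z=0}=0,\quad\omega_z|_{z=1}=O_3,
\end{equation}
where $\mathcal Kg=\R(-Ug+2h^2z\int_0^1g+2h^2(1-z)\int_0^zg)$. At most three $x$ derivatives have
been used, so \eqref{omega} may be differentiated $N-4=n+3$ times.

Put $y_j=\|(\ell\partial_x)^j\omega\|^2$ and $d_j=\|(\ell\partial_x)^j\omega_z\|^2\ge y_j$. For
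$j\le n+3$ the energy estimate in $z$ gives
\[
y_j'+cd_j\le C\ell^{-2}\sum_{i\le j+1}d_i+F,
\]
where the integral of $F$ over each unit interval is $\lesssim\cN^2\ell^{-6}$. For a large constant
$B$ let $y=\sum_{j\le n+2}y_j+B\ell^{-2}y_{n+3}$. Since $\ell^{-4}d_{n+4}\lesssim\cN^2\ell^{-6}$, we
obtain $y'+cy\lesssim F+\cN^2\ell^{-6}$ for large $\ell$. Hence
$y(t_2)\lesssim\e^{-c(t_2-t_1)}y(t_1)+\cN^2\ell^{-6}$. If $t_1>0$, the first term is
$\lesssim\e^{-c\ell}\cN^2$. If $t_1=0$, then $y(0)\lesssim A_Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\psi=\phi-\Phi$, so that $\psi_x=h-H$ and $\psi|_{t=0}=0$.

\emph{Step 1. The remainder.}
Let $i<T$ be an integer. Suppose that the solution exists on $[0,i]$ and that
\begin{equation}\label{ind}
e(t)\le\mu^{1/3},\qquad|\psi|\le\mu^{1/3}\qquad(0\le t\le i).
\end{equation}
This holds for $i=0$. By Lemma \ref{local} the solution extends to $[0,i+1]$, with
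$\cE\lesssim\mu^{1/3}$ on each unit interval. Let $T_1=\min\{i+1,T\}$. Since
$\sup|\psi_x|\lesssim\sup|\psi|+\sup|\psi_{xx}|$, the equations for $\phi$ and $\Phi$ give
$\sup|\psi_t|\lesssim\sup|\psi|+\mu^{1/3}$. Hence $|\psi|\lesssim\mu^{1/3}$ on $[0,T_1]$.

For $t_0\le T_1$ put $m=m(x_0,t_0)$ and $Q=Q(x_0,t_0,H(x_0,t_0),\theta_1/m)$, with a small constant
$\theta_1\le\theta_0/8$. Lemma \ref{flat} gives $\kappa(8Q)\lesssim\theta_1+\mu^{1/3}$. We fix
$\theta_1$ and then take $\mu$ small, so that $\ell=\theta_1/m\gtrsim1/\mu$ is large. By Proposition
\ref{reg}, $\cN(Q)$ is small enough for Lemma \ref{rem}. If $Q$ meets $t=0$, then
$\ell\simeq1/\mu$, so that always $A_Q\lesssim\mu^2+A\lesssim\mu$. We conclude that
\begin{equation}\label{point}
|\partial_x^jr|\lesssim m^j(m^3+\mu\e^{-ct})\quad(j\le n+2),\qquad|h_x|\lesssim m^2
\qquad\mbox{on }\tfrac14Q,
\end{equation}
and that the second estimate in \eqref{e1} holds. The factor $\ell^{1/2}$ in the definition of
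$\cN(Q)$ also gives $e(t_0)\lesssim\mu^{1/2}$.

\emph{Step 2. Comparison.}
By \eqref{phi},
\[
L\psi=-f(h|H)+(b(h)-b(H))h_x-r .
\]
Using \eqref{point} at the top of each cylinder, we find
$|L\psi|\le C_2(\psi_x^2+m^3+\mu\e^{-ct})$ on $\mathbb R\times[0,T_1]$. Let $\gamma=C_2/\min_Ib$.
As $|\psi|\le1$,
\[
L\e^{\pm\gamma\psi}=\gamma\e^{\pm\gamma\psi}\big(\pm L\psi-\gamma b(H)\psi_x^2\big)
\le C(m^3+\mu\e^{-ct}).
\]
Lemma \ref{super} and the maximum principle for bounded functions give
$\e^{\pm\gamma\psi}\le1+C(Z+\mu)$. Therefore $|\psi|\lesssim\mu$. No constant depends on $i$, so for
small $\mu$ we recover \eqref{ind} on $[0,T_1]$. By induction the solution exists on $[0,T]$, and
\eqref{e0} and \eqref{point} hold there.

\emph{Step 3. Derivatives.}
We also have
\begin{equation}\label{psi}
\psi_t+a\psi_x-(\beta\psi_x)_x=-r,\qquad(a,\beta)=\int_0^1(f',b)(H+s\psi_x)\dd s .
\end{equation}
Rescale $\frac14Q$ parabolically to unit size in the frame of speed $c_k$. By Lemmas \ref{flat} and
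\ref{rem}, the coefficients $\ell(a-c_k)$ and $\beta\ge c$ are bounded together with $N-1$ space
derivatives. By \eqref{point}, the right-hand side $\ell^2r$ is $O(\mu)$ in $L^1H^{n+2}$. The local
energy estimates for \eqref{psi} and its space derivatives then bound $\psi$ by $C\mu$ in
$L^\infty H^{n+2}$ on a smaller cylinder. They hold up to $t=0$, where $\psi$ vanishes. Thus
\begin{equation}\label{sharp}
|\partial_x^j(h-H)|\lesssim\mu\,m^{1+j}\qquad(j\le n).
\end{equation}
This completes the proof of \eqref{e1}.

\emph{Step 4. Periodic data.}
By \eqref{sharp} and Lemma \ref{mean}, the remaining claims hold for $t\lesssim\delta^{-2}$. For later
times let $k$ be the common mean of $h$ and $H$. For a large constant $\Lambda$ put
$\ell=\Lambda/\delta$ and $t_*=\Lambda^3/\delta^2$. We use only cylinders with this $k$ and this $\ell$.

For $t\ge t_*/2$, the bound $H_x\le\sigma$ and periodicity give $|H-k|\lesssim\delta\Lambda^{-3}$.
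The periodic function $\Phi-kx+f(k)t$ then has oscillation $O(\Lambda^{-3})$ in $x$. Its mean changes
at the rate given by the mean of $-f(H|k)$, which is $O(\delta^2\Lambda^{-6})$. Let $\bar\cN(t)$ be
the supremum of $\cN(Q)$ over $t\le t_0\le T$. Proposition \ref{reg} gives
$\bar\cN(t_*)\lesssim\Lambda^{-3}+\mu^{1/3}$.

Now let $t\ge t_*$, $t_0\ge t+16\ell^2$ and $\bar\cN=\bar\cN(t)$. By Lemma \ref{rem}, after time $t$
we have $\ell|h-k|+\ell^2|h_x|+\ell^3|r|\lesssim\bar\cN$. The function $\phi-kx+f(k)t$ thus has
oscillation $O(\Lambda^{-2}\bar\cN)$ in $x$, and \eqref{phi} controls its mean. Hence
\[
\kappa(2Q)\lesssim(\Lambda^{-2}+\bar\cN+\ell^{-1})\bar\cN .
\]
We apply \eqref{cover} and Lemma \ref{cacc}, choosing first $\theta$, then $\Lambda$, and then $\mu_0$.
This gives $\bar\cN(t+16\ell^2)\le\frac12\bar\cN(t)$, so that $\bar\cN(t)\lesssim\e^{-c\delta^2t}$.
Lemma \ref{rem} yields the decay of $w$ and $P$, and
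$|\partial_x^jr|\lesssim\delta^{3+j}\e^{-c\delta^2t}$.

Finally let $\psi^\circ$ be $\psi$ minus its mean, and let $|\cdot|_0$ be the root mean square over a
period. For $t\ge t_*$ we have $|a-c_k|\le C\delta/\Lambda$. So \eqref{psi} and Poincar\'e's
inequality give
\[
\frac{\rm d}{{\rm d}t}|\psi^\circ|_0^2+c|\psi_x|_0^2+c\delta^2|\psi^\circ|_0^2
\lesssim\delta^{-2}|r|_0^2 .
\]
Hence $\int_t^T|\psi_x|_0^2\dd s\lesssim\mu^2\e^{-c\delta^2t}$. We repeat Step 3 on the scale $\ell$,
starting from this bound for $\psi_x$. The derivatives of $H$ on this scale are bounded by interior
estimates, since $|H-k|\lesssim1/\ell$. We obtain
$|\partial_x^j(h-H)|\lesssim\mu\delta^{1+j}\e^{-c\delta^2t}$ for $t\ge2t_*$. This implies the decay in
\eqref{e1}, and also \eqref{e2}.
\end{proof}

\noindent{\bf Remark 5.1.}
Take $n=2$, $h_0=H=k$ and $w_{0,1}=\mu\sin(\mu x)\sin(\pi z/2)$, with $w_{0,2}$ given by
condition (2). Put $\gamma=\pi^2/(4\R k^2)$. By \eqref{omega} and the energy estimate following it,
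$\omega=\e^{-\gamma t}w_{0,1}+O(\mu^2)$ for $t\le1$, and the $x$ derivative of the error is
$O(\mu^3)$. By \eqref{e1} and \eqref{phi}, $h_t=-r_x+O(\mu^3)$. Therefore
\[
h(x,1)-H(x,1)=-\frac{2k(1-\e^{-\gamma})}{\pi\gamma}\,\mu^2\cos(\mu x)+O(\mu^3).
\]

\begin{proof}[Proof of Corollary \ref{cor1}]
By Proposition \ref{stable}, a compact neighborhood $I$ of $1$ is stable. Lemma \ref{slope} gives
$|H_x|\lesssim\varepsilon\delta+\varepsilon^2\lesssim\varepsilon^2$ for all time. So Assumption
\ref{assu} holds with $\mu=\varepsilon$, a larger $M$ and every $T$. The first two estimates are
\eqref{e1} and \eqref{e2}.

If $\varepsilon=\delta$, then $\eta^B=\tilde\zeta(x'-2t',\delta t')$, where
\[
\tilde\zeta_\tau+4\tilde\zeta\tilde\zeta_x+2\delta\tilde\zeta^2\tilde\zeta_x
=(b(1+\delta\tilde\zeta)\tilde\zeta_x)_x .
\]
Both $\zeta$ and $\tilde\zeta$ are uniformly bounded in $C^N$ by the maximum principle and parabolic
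estimates. They have mean zero, so they decay exponentially in $L^2$ by the energy identity, and in
$H^{n+3}$ by interpolation. Their difference $d$ satisfies $d|_{\tau=0}=0$ and
\[
d_\tau+2((\zeta+\tilde\zeta)d)_x-b(1)d_{xx}=O(\delta\e^{-c\tau})\quad\mbox{in }H^{n+1}(\mathbb T).
\]
The energy estimate with the inequalities of Poincar\'e and Gronwall gives
$\|d\|_{H^{n+1}}\lesssim\delta\e^{-c\tau}$. Together with \eqref{e1} this proves \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $n=0$, $M=1$ and $\mu=\mu_0$. Conditions (1) and (2) hold for small $\delta$, and we check (3).
Put $H^\delta(x',t')=H(x'/\delta,t'/\delta)$. By Lemma \ref{slope}, $H^\delta_{x'}\le C$. Hence the
family $H^\delta$ is bounded in $BV(\mathbb T)$ and, by its equation, compact in $C([0,T'];L^1)$.
Every limit is a weak solution of \eqref{kin} with the same one-sided bound, and therefore equals
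$\bar h$ \cite{Oleinik}.

If $(x'_\delta,t'_\delta)\to(x',t')$, this convergence and the one-sided bound show that all limit
points of $H^\delta(x'_\delta,t'_\delta)$ lie between $\bar h(x'+0,t')$ and $\bar h(x'-0,t')$.
By compactness, for small $\delta$ the oscillation of $H$ is at most $2\varepsilon_1$ on every
cylinder of scale $1/\varepsilon_1$ with $t_0\le T'/\delta$. The interior estimate used in Lemma
\ref{flat} gives $|H_x|\le C\varepsilon_1^2$ for $\varepsilon_1^{-2}\le t\le T'/\delta$, with $C$
depending only on $I$, $\R$ and $\alpha$. For $t\le\varepsilon_1^{-2}$, Lemma \ref{slope} gives
$|H_x|=O(\delta)$. Thus (3) holds if $C\varepsilon_1^2\le\mu_0^2$. Now \eqref{e2} yields
\[
\|h(\cdot/\delta,t'/\delta)-H^\delta(\cdot,t')\|_{L^2(\mathbb T)}^2\lesssim\delta/t',
\]
and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abels} H. Abels, Generalized Stokes resolvent equations in an infinite layer with mixed
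boundary conditions, Math. Nachr. 279 (2006).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization,
Comm. Pure Appl. Math. 40 (1987).
\bibitem{Benjamin} T. B. Benjamin, Wave formation in laminar flow down an inclined plane,
J. Fluid Mech. 2 (1957).
\bibitem{Benney} D. J. Benney, Long waves on liquid films, J. Math. and Phys. 45 (1966).
\bibitem{BN} D. Bresch and P. Noble, Mathematical justification of a shallow water model,
Methods Appl. Anal. 14 (2007).
\bibitem{deBruin} G. J. de Bruin, Stability of a layer of liquid flowing down an inclined plane,
J. Engrg. Math. 8 (1974).
\bibitem{GP} M. G\"unther and G. Prokert, A justification for the thin film approximation of Stokes
flow with surface tension, J. Differential Equations 245 (2008).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, Linear and Quasi-linear
Equations of Parabolic Type, Amer. Math. Soc., 1968.
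\bibitem{Nishida} T. Nishida, Y. Teramoto, and H. A. Win, Navier--Stokes flow down an inclined plane:
downward periodic motion, J. Math. Kyoto Univ. 33 (1993).
\bibitem{Oleinik} O. A. Oleinik, Discontinuous solutions of non-linear differential equations,
Uspekhi Mat. Nauk 12 (1957).
\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials,
Ann. Inst. Fourier 45 (1995).
\bibitem{ST} N. Stevenson and I. Tice, Gravity driven traveling bore wave solutions to the free
boundary incompressible Navier--Stokes equations, arXiv:2505.24562.
\bibitem{Teramoto} Y. Teramoto, On the Navier--Stokes flow down an inclined plane,
J. Math. Kyoto Univ. 32 (1992).
\bibitem{Uecker} H. Uecker, Self-similar decay of spatially localized perturbations of the Nusselt
solution for the inclined film problem, Arch. Ration. Mech. Anal. 184 (2007).
\bibitem{UI} H. Ueno and T. Iguchi, A mathematical justification of a thin film approximation for the
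flow down an inclined plane, arXiv:1506.08489.
\bibitem{USI} H. Ueno, A. Shiraishi, and T. Iguchi, Uniform estimates for the flow of a viscous
incompressible fluid down an inclined plane in the thin film regime, arXiv:1411.0089.
\bibitem{Yih} C.-S. Yih, Stability of liquid flow down an inclined plane, Phys. Fluids 6 (1963).
\bibitem{Yu} H. Yu, Global existence and the long-wave limit for Navier--Stokes films with order-one
thickness variations, arXiv:2612.28400.
\end{thebibliography}

\end{document}
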